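\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm-i}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\gr}{\mathbf{gr}}
\newcommand{\abe}{\mathfrak{a}}
\newcommand{\Sym}{\mathfrak{S}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Extensions via smash powers]{Extensions between functors from free groups via smash powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18G15, 18A25, 20J06}

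\begin{abstract}
We give a short proof of Vespa's computation of the integral Ext-groups between tensor powers of the abelianization functor on finitely generated free groups. It includes the actions of the symmetric groups and the Yoneda and external products, with their signs. The chains on the $n$-th smash power of the nerve form a projective model of the $n$-th tensor power. The natural transformations from this model to the $m$-th tensor power form a sum of copies of the reduced cochain complex of the $m$-sphere, one for each surjection from $m$ points to $n$ points. The resulting generators are diagonal maps, so their products can be read off.
\end{abstract}

\maketitle

Let $\F(\gr)$ be the category of functors from finitely generated free groups to abelian groups. By work of Djament \cite{D19}, Ext-groups in this category control the stable cohomology of automorphism groups of free groups with polynomial covariant coefficients. The basic computation, due to Vespa \cite[Theorem 1]{V}, concerns the tensor powers $T^n\circ\abe=\abe^{\otimes n}$ of the abelianization functor $\abe$. The purpose of this paper is to give a simpler proof of it.

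Write $\Surj(m,n)$ for the set of surjections $f:\{1,\dots,m\}\to\{1,\dots,n\}$. To state the signs, let $\inv(f)$ be the number of pairs $a<b$ with $f(a)>f(b)$, and put
$$w(f)=\inv(f)+\sum_{i=1}^n(n-i)\big(|f^{-1}(i)|-1\big).$$

\begin{thm-i}\label{main}
For all $m,n\geq 0$ there are isomorphisms
$$\Ext^*_{\F(\gr)}(T^n\circ\abe,T^m\circ\abe)\simeq
\begin{cases}\Z[\Surj(m,n)]&\text{if }*=m-n,\\ 0&\text{otherwise,}\end{cases}$$
under which the basis elements $[f]$ have the following properties.
\begin{enumerate}
\item For $f\in\Surj(m,n)$ and $g\in\Surj(l,m)$, the Yoneda product is
$$\Y([f],[g])=(-1)^{w(f)+w(g)+w(f\circ g)}[f\circ g].$$
\item The class of a permutation $\sigma\in\Sym_n$ is the natural transformation
$$\sigma^*:v_1\otimes\dots\otimes v_n\mapsto v_{\sigma(1)}\otimes\dots\otimes v_{\sigma(n)}.$$
Hence $\Sym_n$ and $\Sym_m$ act by composition of surjections, with the signs of \textup{(1)}.
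\item The external product is given by disjoint union: $[f]\times[g]=[f\sqcup g]$.
\end{enumerate}
\end{thm-i}

In \cite{V} the case $n=1$ is treated by induction on $m$, using the bar resolution of $\abe$ from \cite{JP} and the Eilenberg--Zilber and K\"unneth theorems. The general case passes through functors of $n$ variables. It uses the sum-diagonal adjunction, a decomposition into induced representations and a second K\"unneth argument, and the actions are then followed through these isomorphisms. The Yoneda product requires further work: Kawazumi and Vespa \cite[Section 9]{KV} correct the signs of \cite{V} by constructing explicit cocycles and studying their products. The groups can also be deduced from structure theorems. In characteristic zero, Powell \cite{P} obtains them from an equivalence with modules over the PROP of the Lie operad. Over $\Z$, Arone \cite{A} obtains them from an equivalence of $\infty$-categories between polynomial functors on free groups and excisive functors on pointed spaces.

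Our proof rests on one isomorphism of complexes. Let $R_n(G)$ be the reduced chain complex of the smash power $BG^{\wedge n}$ of the nerve of $G$. Then $R_n$ is a complex of projective functors whose only homology is $\abe^{\otimes n}$, in degree $n$, and a comparison of bases gives
\begin{equation}\label{key}
\Hom_{\F(\gr)}(R_n,\abe^{\otimes m})\simeq\Z[\Surj(m,n)]\otimes C^*(S^m),
\end{equation}
where $C^*(S^m)$ is the reduced cochain complex of a simplicial $m$-sphere. This computes the groups for all $m$ and $n$ at once. Moreover, the generator indexed by $f$ is the diagonal map $BG^{\wedge n}\to BG^{\wedge m}$ defined by $f$. It is already a map between projective models, so no cocycle has to be lifted in order to compute a Yoneda product. Besides elementary homological algebra, we use only the Yoneda lemma, the homology of a free group and the Eilenberg--Zilber theorem.

Several ideas come from earlier work. The use of the bar construction and of the Eilenberg--Zilber theorem is retained from \cite{V}. The smash powers are suggested by \cite{A}, where $\abe^{\otimes n}$ corresponds to a shift of the chains on $X^{\wedge n}$ and the Yoneda lemma is applied after extending functors to all pointed spaces. Our point is that \eqref{key} makes this extension, and the comparison theorem behind it, unnecessary here. Djament's notes \cite{D25}, which we have not been able to consult in full, also revisit some results of \cite{A} from the side of the bar resolution. Finally, a basis in which composition has no signs was found by Emprin, Hunter, Livernet, Vespa and Zakharevich \cite[Section 1]{EHLVZ}, by rescaling the generators of the known PROP. The diagonal maps produce such a basis directly.

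Section \ref{s1} introduces the complexes $R_n$ and the diagonal classes. Section \ref{s2} proves \eqref{key} and shows that these classes form a basis. Section \ref{s3} deals with the products and the actions.

\medskip
\textbf{Notation}: We put $\mathbf n=\{1,\dots,n\}$. The image of $y\in G$ in $\abe(G)$ is written $\bar y$. The functor $P_k:G\mapsto\Z[G^k]$ is projective, since the Yoneda lemma identifies $\Hom_{\F(\gr)}(P_k,F)$ with the value of $F$ on the free group of rank $k$.

Chain complexes are bounded below, and their tensor product obeys the Koszul sign rule. We write $\Sigma^p\Z$ for $\Z$ placed in homological degree $p$, and $\Sigma^pC=\Sigma^p\Z\otimes C$. For functors $F$ and $H$, the identifications $\Sigma^p\Sigma^qF=\Sigma^{p+q}F$ and $\Sigma^pF\otimes\Sigma^qH=\Sigma^{p+q}(F\otimes H)$ carry no sign.

If $\D$ is the derived category of $\F(\gr)$, then $\Ext^p(F,F')=\Hom_\D(F,\Sigma^pF')$. For a complex of projectives $Q$ we have $\Hom_\D(Q,\Sigma^kF)=H^k\Hom_{\F(\gr)}(Q,F)$. The Yoneda product of $e\in\Ext^p(F,F')$ and $e'\in\Ext^q(F',F'')$ is $\Y(e,e')=\Sigma^pe'\circ e$. The external product $e\times e'$ of two classes is their tensor product as morphisms of $\D$. All our functors have free abelian values, so derived and pointwise tensor products agree.

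\section{A projective model of $T^n\circ\abe$}\label{s1}

For a pointed simplicial set $X$, let $C(X)$ be its reduced unnormalized chain complex, with $C_k(X)=\Z[X_k]/\Z[*]$, and let $C^*(X)=\Hom(C(X),\Z)$. We recall the Eilenberg--Zilber theorem (see \cite[VIII.8]{ML} and \cite[VI.12]{Dold}). The Alexander--Whitney map
$$AW:C(X\wedge Y)\to C(X)\otimes C(Y),\qquad x\wedge y\mapsto\sum_{p=0}^k x|_{[0,\dots,p]}\otimes y|_{[p,\dots,k]}$$
is a natural chain homotopy equivalence. It is associative, and it commutes up to homotopy with the exchange of the two factors.

The nerve $BG$ has $G^k$ as its set of $k$-simplices. The face $d_t$ multiplies the entries $t$ and $t+1$ for $0<t<k$, while $d_0$ and $d_k$ omit the first and the last entry. In particular, the edge $[i-1,i]$ of a simplex is its $i$-th entry. Define a complex $R_n$ in $\F(\gr)$ by
$$R_n(G)=C(BG^{\wedge n}),$$
with the convention $X^{\wedge0}=S^0$. Concretely, $R_n(G)_k$ is generated by the $n\times k$ matrices $y=(y_{i,s})$ with entries in $G$, a matrix being set to zero when one of its rows is $(1,\dots,1)$. Faces are computed row by row.

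\begin{prop}\label{model}
The terms of $R_n$ are projective, and the formula
$$\theta_n(y)=\bar y_{1,1}\otimes\dots\otimes\bar y_{n,n}$$
on $n\times n$ matrices defines a quasi-isomorphism $\theta_n:R_n\to\Sigma^n\abe^{\otimes n}$.
\end{prop}

\begin{proof}
The functor $(R_1)_k=P_k/\Z$ is a direct summand of $P_k$. So $(R_n)_k=(R_1)_k^{\otimes n}$ is a direct summand of $P_k^{\otimes n}=P_{nk}$.

The reduced homology of a free group is its abelianization, in degree $1$. This says that $\theta_1$ is a quasi-isomorphism. In general $\theta_n$ is the composite
$$R_n\xrightarrow{AW}R_1^{\otimes n}\xrightarrow{\theta_1^{\otimes n}}(\Sigma\abe)^{\otimes n}=\Sigma^n\abe^{\otimes n},$$
and tensor products preserve quasi-isomorphisms between complexes of free abelian groups.
\end{proof}

Each $f\in\Surj(m,n)$ defines a diagonal map
$$BG^{\wedge n}\to BG^{\wedge m},\qquad y_1\wedge\dots\wedge y_n\mapsto y_{f(1)}\wedge\dots\wedge y_{f(m)}.$$
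It is well defined because every $y_i$ occurs on the right. Let $\Delta_f:R_n\to R_m$ be the induced chain map.

\begin{defi}
The diagonal class $e_f\in\Ext^{m-n}(\abe^{\otimes n},\abe^{\otimes m})$ is defined by the following equality in $\D$:
$$\Sigma^ne_f=\theta_m\circ\Delta_f\circ\theta_n^{-1}:\Sigma^n\abe^{\otimes n}\to\Sigma^m\abe^{\otimes m}.$$
\end{defi}

\section{Computation of $\Ext^*_{\F(\gr)}(T^n\circ\abe,T^m\circ\abe)$}\label{s2}

We now prove the additive part of Theorem \ref{main}.

\begin{thm}\label{basis}
The group $\Ext^p(\abe^{\otimes n},\abe^{\otimes m})$ vanishes for $p\neq m-n$. For $p=m-n$ it is free abelian on the classes $e_f$, $f\in\Surj(m,n)$.
\end{thm}

Let $S^1\subset B\Z$ be the simplicial circle. Its $k$-simplices are the base point $0$ and the standard basis vectors $b_1,\dots,b_k$ of $\Z^k$. Put $S^m=(S^1)^{\wedge m}$. A $k$-simplex of $S^m$ other than the base point has the form $b_{j(1)}\wedge\dots\wedge b_{j(m)}$, and we identify it with the map $j:\mathbf m\to\mathbf k$. For maps $f:\mathbf m\to\mathbf n$ and $j:\mathbf m\to\mathbf k$ and an $n\times k$ matrix $y$, put
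$$c_{f,j}(y)=\bar y_{f(1),j(1)}\otimes\dots\otimes\bar y_{f(m),j(m)}.$$
The theorem will follow from this explicit form of \eqref{key}.

\begin{lm}\label{sphere}
The formula $c(f\otimes\varphi)=\sum_j\varphi(j)\,c_{f,j}$ defines an isomorphism of cochain complexes
$$c:\Z[\Surj(m,n)]\otimes C^*(S^m)\to\Hom_{\F(\gr)}(R_n,\abe^{\otimes m}).$$
\end{lm}

\begin{proof}
Let $L$ be the free group on the entries of an $n\times k$ matrix of letters $x$. As $f$ and $j$ range over all maps, the tensors $c_{f,j}(x)$ form the standard basis of $\abe(L)^{\otimes m}$. By the Yoneda lemma, the $c_{f,j}$ form a basis of $\Hom(P_{nk},\abe^{\otimes m})$.

By naturality, a linear combination of the $c_{f,j}$ vanishes on all matrices with trivial $i$-th row if and only if it vanishes on the matrix obtained from $x$ by making the $i$-th row trivial. On this matrix $c_{f,j}$ takes the value $0$ if $i$ is in the image of $f$, and the value $c_{f,j}(x)$ otherwise. So the $c_{f,j}$ with $f$ surjective form a basis of $\Hom((R_n)_k,\abe^{\otimes m})$, and $c$ is bijective.

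It remains to compare the faces. For a row $z\in G^{k+1}$, the $s$-th entry of $d_tz$ is the product of the $z_r$ such that $d_tb_r=b_s$. Abelianizing and expanding the tensor product, we get
$$c_{f,j}\circ d_t=\sum_{j'\,:\,d_tj'=j}c_{f,j'}.$$
Since $\varphi$ vanishes on the base point, this gives $c(f\otimes\varphi)\circ d_t=c(f\otimes(\varphi\circ d_t))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}]
By Proposition \ref{model} and Lemma \ref{sphere},
$$\Ext^p(\abe^{\otimes n},\abe^{\otimes m})\simeq H^{n+p}\Hom(R_n,\abe^{\otimes m})\simeq\Z[\Surj(m,n)]\otimes\widetilde H^{n+p}(S^m).$$
This vanishes unless $n+p=m$. The class $e_f$ is represented by the cocycle
$$\theta_m\circ\Delta_f=c_{f,\id}=c(f\otimes\chi),$$
where $\chi\in C^m(S^m)$ is the characteristic function of the simplex $b_1\wedge\dots\wedge b_m$. By the Alexander--Whitney formula, $\chi$ is the cross product of $m$ copies of the cocycle taking the value $1$ on the non-degenerate edge of $S^1$. So its class generates $\widetilde H^m(S^m)\simeq\Z$.
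\end{proof}

\section{Products and actions of the symmetric groups}\label{s3}

Diagonal maps are closed under composition and smash product. The next proposition records this in terms of Ext-groups (compare \cite[Section 1]{EHLVZ}).

\begin{prop}\label{products}
Let $f\in\Surj(m,n)$.
\begin{enumerate}
\item For $g\in\Surj(l,m)$, we have $\Y(e_f,e_g)=e_{f\circ g}$.
\item For $\sigma\in\Sym_n$, we have $e_\sigma=\sgn(\sigma)\,\sigma^*$.
\item For $g\in\Surj(m',n')$, we have $e_f\times e_g=(-1)^{(m-n)n'}e_{f\sqcup g}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $\Delta_g\circ\Delta_f=\Delta_{f\circ g}$, we have $\Sigma^n\Y(e_f,e_g)=\Sigma^me_g\circ\Sigma^ne_f=\Sigma^ne_{f\circ g}$.

(2) The natural transformation $e_\sigma$ is the map induced by $\Delta_\sigma$ on $H_n(R_n)$. As $AW$ is symmetric up to homotopy, this is the permutation of the factors of $(\Sigma\abe)^{\otimes n}$. These have degree $1$, so the Koszul sign is $\sgn(\sigma)$.

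(3) The maps $AW:R_{n+n'}\to R_n\otimes R_{n'}$ satisfy
$$AW\circ\Delta_{f\sqcup g}=(\Delta_f\otimes\Delta_g)\circ AW,\qquad(\theta_n\otimes\theta_{n'})\circ AW=\theta_{n+n'},$$
by naturality and associativity. Hence $\Sigma^{n+n'}e_{f\sqcup g}=\Sigma^ne_f\otimes\Sigma^{n'}e_g$. Put $p=m-n$ and $q=m'-n'$. In the target of this morphism the suspensions occur in the order $\Sigma^n\Sigma^p\Sigma^{n'}\Sigma^q$. In the target of $\Sigma^{n+n'}(e_f\times e_g)$ they occur in the order $\Sigma^n\Sigma^{n'}\Sigma^p\Sigma^q$. By naturality of the symmetry, the two morphisms differ by the exchange of $\Sigma^p\Z$ and $\Sigma^{n'}\Z$, which is the sign $(-1)^{pn'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $[f]=(-1)^{w(f)}e_f$. Theorem \ref{basis} gives the isomorphism. From the definition of $w$ we have
$$(-1)^{w(\sigma)}=\sgn(\sigma),\qquad w(f\sqcup g)=w(f)+w(g)+(m-n)n'$$
for $\sigma\in\Sym_n$, $f\in\Surj(m,n)$ and $g\in\Surj(m',n')$. So the three parts of Proposition \ref{products} become the three parts of the theorem.
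\end{proof}

We end by comparing our formulas with those of \cite{V}.

\begin{rem}\label{signs}
The actions $[f].\sigma=\Y([f],[\sigma])$ and $\tau.[f]=\Y([\tau],[f])$ can be put in the form of \cite[Proposition 2.5]{V}. Write $p_i=|f^{-1}(i)|$.

For $\sigma\in\Sym_m$, the fibres of $f$ and $f\circ\sigma$ have the same sizes, so the exponent in Theorem \ref{main}(1) is $\inv(f)+\inv(\sigma)+\inv(f\circ\sigma)$ modulo $2$. Index the inversions of $f$ by the pairs $\{\sigma(a),\sigma(b)\}$. A pair $a<b$ with $f\sigma(a)\neq f\sigma(b)$ then contributes $0$ or $2$ to this sum. Therefore
$$[f].\sigma=(-1)^N[f\circ\sigma],$$
where $N$ counts the inversions of $\sigma$ that lie within a fibre of $f\circ\sigma$.

For the transposition $\tau$ of $i$ and $i+1$, the exponent is $1+p_ip_{i+1}+p_i+p_{i+1}$ modulo $2$. Therefore
$$\tau.[f]=(-1)^{(p_i-1)(p_{i+1}-1)}[\tau\circ f].$$
In \cite{V} this formula is written for all transpositions. It must be restricted to adjacent ones, as it is in \cite{EHLVZ}. For instance, for fibres of sizes $(2,2,1)$ the transposition of $1$ and $3$ has the sign $-1$.
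\end{rem}

\begin{rem}
Let $\mu_p$ be the class of the surjection $\mathbf p\to\mathbf 1$. Write $f=s\circ\alpha$, where $s$ is order preserving and the permutation $\alpha$ is increasing on each fibre of $f$. Theorem \ref{main}(3) and Remark \ref{signs} give
$$[f]=(\mu_{p_1}\times\dots\times\mu_{p_n}).\alpha.$$
So our basis is the one constructed in \cite{V}, for the choice of generators $\mu_p$. The same formula shows that the canonical morphism from the PROP freely generated by the operad $\{\Ext^*(\abe,\abe^{\otimes p})\}_p$ to the PROP of all the groups $\Ext^*(\abe^{\otimes n},\abe^{\otimes m})$ sends a basis to a basis. This recovers \cite[Proposition 3.5]{V}.
\end{rem}

\end{document}
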